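# Large solutions of the 2D MHD equations with horizontal dissipation: global regularity on the cylinder and instability on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paicu and Zhu proved that small solutions of the 2D MHD equations with horizontal viscosity $\nu$ and horizontal magnetic diffusivity $\eta$ on $\mathbb T\times\mathbb R$ are global and bounded in $H^s$. For $\nu=\eta$ we prove global well-posedness with no smallness assumption, for data with only one vertical derivative in $L^2$. For all $\nu,\eta>0$ we obtain their time-uniform bounds for a class of large data. We also prove that periodicity cannot be dropped: on $\mathbb R^2$, Sobolev norms are generically unbounded, even for small data without magnetic field. This gives a negative answer to the $H^2$ stability problem for the Navier–Stokes equations with horizontal viscosity on the plane.

## 1. Introduction

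Let $\Omega$ be the cylinder $\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/\mathbb Z$, or the plane $\mathbb R^2$. For $\nu,\eta>0$ we consider

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\partial_1^2u+\nabla p=b\cdot\nabla b,\\
&\partial_tb+u\cdot\nabla b-\eta\partial_1^2b=b\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
\end{aligned}\tag{1.1}
$$

All data are divergence free. Put $H^{0,1}=\{f\in L^2:\partial_2f\in L^2\}$. On the cylinder, $\bar f$ is the mean of $f(x,y)$ in $x$, and $\tilde f=f-\bar f$.

### Known results

**Small data on the cylinder.** Paicu and Zhu [1] proved that if $(u_0,b_0)\in H^s(\mathbb T\times\mathbb R)$, $s\ge2$, is small in $H^{0,1}$, then the solution is global,

$$
(u,b)\in L^\infty(\mathbb R_+;H^s),\qquad \partial_1(u,b)\in L^2(\mathbb R_+;H^s),\tag{1.2}
$$

and $(\tilde u,\tilde b)$ decays exponentially in $L^2$. We know of no stronger result on the cylinder.

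**Large data on the plane.** For $\nu=\eta$, Cao, Regmi and Wu [2] obtained $L^r$ bounds on $(u_1,b_1)$ and the regularity criterion $(u_1,b_1)\in L^2_tL^\infty$. Global regularity was still listed as open in October 2026 [3]. The December 2026 preprint [4] announces it on $\mathbb R^2$. We have seen only excerpts of [4]. We do not use it, and we claim no priority for the global existence of smooth solutions on the plane.

**Uniform bounds on the plane.** Whether small solutions on $\mathbb R^2$ stay bounded in $H^2$, even for $b=0$, is a problem stated in [5] and called "a well-known open problem" in [3]. Stability holds near a nonzero vertical magnetic field [3]. It also holds for the Navier–Stokes equations with dissipation $|\partial_1|^{2\alpha}$, $\alpha<1$, under extra low-frequency hypotheses when $\alpha>3/4$ [6, 7]. The preprint [8] announces a stability theorem for $\alpha=1$, whose hypotheses we have not seen. Theorem C shows that smallness in $H^k$ alone cannot suffice.

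### New results

A *solution* on $[0,T]$ is a distributional solution in the class

$$
\mathcal E_T=\{f\in C([0,T];L^2)\cap L^\infty(0,T;H^{0,1}):\ \partial_1f\in L^2(0,T;H^{0,1})\}.
$$

**Theorem A (no smallness).** *Let $\nu=\eta$, and let $\Omega=\mathbb T\times\mathbb R$ or $\mathbb R^2$. Every $(u_0,b_0)\in H^{0,1}$ generates a unique global solution. Moreover:*

1. *If $(u_0,b_0)\in H^s$, $s\ge1$, then $(u,b)\in L^\infty(0,T;H^s)$ and $\partial_1(u,b)\in L^2(0,T;H^s)$ for all $T<\infty$.*
2. *$\sup_{t\ge1}\|(u,b)(t)\|_{L^r}<\infty$ for $2\le r<\infty$.*
3. *On the cylinder, (1.2) holds for $H^s$ data, $s\ge1$, unless $\|\partial_2(u,b)(t)\|_{L^2}\to\infty$ as $t\to\infty$.*

**Theorem B (uniform bounds for large data).** *Let $\Omega=\mathbb T\times\mathbb R$, let $\nu,\eta,M>0$ and $0<\theta<1$. There are $\varepsilon,c,C>0$ such that if*

$$
\|(u_0,b_0)\|_{H^{0,1}}\le M,\qquad \|(\tilde u_0,\tilde b_0)\|_{L^2}\le\varepsilon,
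$$

$$
\frac1{4\pi^2}\|\bar u_0\|_{L^\infty}^2+|\nu-\eta|\,\|\bar u_0\|_{H^1}\le\theta\nu\eta,\tag{1.3}
$$

*then the solution is global and $\|(\tilde u,\tilde b)(t)\|_{L^2}\le Ce^{-ct}\|(\tilde u_0,\tilde b_0)\|_{L^2}$. It satisfies (1.2) for every $s\ge1$ such that $(u_0,b_0)\in H^s$.*

Theorem B contains both MHD theorems of [1]. It allows $\bar b_0$ and $\partial_2(u_0,b_0)$ to be arbitrarily large.

**Theorem C (periodicity is necessary).** *Let $\Omega=\mathbb R^2$, let $k\ge2$ be an integer, and let $3/2<s\le k$. Take $b=0$. For a dense $G_\delta$ set of divergence-free $u_0\in H^k$,*

$$
\limsup_{t\to\infty}\|u(t)\|_{H^s}=\infty .
$$

*In particular, for all $\nu,\eta>0$, (1.2) fails on the plane for some arbitrarily small data in $H^k$. If $\nu=\eta$, the same holds for a dense $G_\delta$ set of pairs $(u_0,b_0)\in H^k$.*

We do not settle global regularity for all data when $\nu\ne\eta$. Nor do we exclude the exceptional case in Theorem A(3).

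**Method.** For Theorem A we start from the $L^r$ estimates of [2] and the pressure splitting of Cao and Wu [9]. A time-dependent choice of the splitting scale gives the recursion $A(r)\le rA(\log r)$, where $A(r)$ is essentially $\sup_t\|(u_1,b_1)\|_{L^r}^2$. As in Ermakov's convergence test, this forces $\int^\infty dr/A(r)=\infty$, which is the Osgood condition needed for the $H^{0,1}$ estimate. Theorem B uses a diffusive version of the Frieman–Rotenberg displacement variable [10]. Theorem C uses a Burgers rarefaction wave on a symmetry axis.

## 2. Estimates valid for all $\nu,\eta>0$

Write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm and $\|\cdot\|_{a,c}$ for the $L^a_yL^c_x$ norm. The fundamental theorem of calculus and Hölder's inequality give, for $1<q<\infty$,

$$
\|f\|_{\infty,2}^2\le2\|f\|_{q'}\|\partial_2f\|_q,\qquad
\|f\|_{2,\infty}^2\le\|f\|_2^2+2\|f\|_2\|\partial_1f\|_2,\tag{2.1}
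$$

$$
\|fg\|_2\le\|f\|_{\infty,2}\|g\|_{2,\infty},\qquad
\|fg\|_{2,1}\le\|f\|_{\infty,2}\|g\|_2 .\tag{2.2}
$$

If $v\in L^2$ is divergence free, then $|\nabla v_2|=|\partial_1v|$ and $|\nabla v_1|=|\partial_2v|$. On the cylinder we also have $\bar v_2=0$ and

$$
\|\tilde f\|_2\le\tfrac1{2\pi}\|\partial_1f\|_2,\qquad
\|\tilde f\|_{2,\infty}\le\|\partial_1f\|_2,\qquad
\|v_2\|_{\infty,2}\le\|\partial_1v\|_2 .\tag{2.3}
$$

The Elsässer fields $z^\pm=u\pm b$ satisfy

$$
\partial_tz^\pm+z^\mp\cdot\nabla z^\pm+\nabla p=\partial_1^2(\nu u\pm\eta b).\tag{2.4}
$$

Set $z=(z^+,z^-)$, $z_0=z(0)$, $z_i=(z_i^+,z_i^-)$ for $i=1,2$, and

$$
\mu=\min(\nu,\eta),\qquad d=\|\partial_1z\|_2,\qquad X=\|\partial_2z\|_2^2,\qquad Y=\|\partial_1\partial_2z\|_2^2 .
$$

"Smooth" means belonging to every $H^k$. By the classical energy method [11, Ch. 3], smooth data give a local smooth solution, which continues as long as its $H^3$ norm is bounded. It satisfies

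$$
\tfrac{d}{dt}\|z\|_2^2+2\mu d^2\le0 .\tag{2.5}
$$

**Lemma 1.** *Smooth solutions satisfy*

$$
X'+\mu Y\le C\int|z|^2|\partial_2z|^2,\tag{2.6}
$$

$$
X'+\tfrac\mu2Y\le C(1+\|z_0\|_2^2X)X,\tag{2.7}
$$

*and, on the cylinder,*

$$
X'+\tfrac\mu2Y\le Cd^2X^2 .\tag{2.8}
$$

*Proof.* Apply $\partial_2$ to (2.4) and test with $\partial_2z^\pm$. The remaining nonlinear terms are

$$
\int(\partial_2z_1^\mp\,\partial_1z^\pm-\partial_1z_1^\mp\,\partial_2z^\pm)\cdot\partial_2z^\pm .
$$

Integration by parts in $x$ bounds them by $C\int|z||\partial_2z||\partial_1\partial_2z|$. This gives (2.6). The right side of (2.6) is at most $C\|z\|_2\sqrt X\,(X+2\sqrt{XY})$, which gives (2.7).

On the cylinder $\partial_1z=\partial_1\tilde z$, so $|z|$ may be replaced by $|\tilde z|$ in (2.6). Since $\|\tilde z\|_{\infty,2}^2\le d\min(\sqrt X,\sqrt Y)$, the right side is then at most $CdX\sqrt Y$. This gives (2.8). ∎

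The next lemma removes the smallness assumption from the higher-order estimate in [1].

**Lemma 2.** *Let $s>0$. Let $z$ be a smooth solution on $[0,T]$ with $\sup X+\int_0^T(d^2+Y)\le K$. Then*

$$
\sup_{[0,T]}\|z\|_{H^s}^2+\int_0^T\|\partial_1z\|_{H^s}^2\le C(s,\mu,K,T)\|z_0\|_{H^s}^2 .
$$

*On the cylinder the constant is independent of $T$.*

*Proof.* Let $S_j$ be the usual smooth frequency cutoff, with symbol equal to $1$ for $|\xi|\le2^j$ and $0$ for $|\xi|\ge2^{j+1}$. Let $\Delta_j=S_j-S_{j-1}$. Fix $j\ge0$ and write $f^h=f-S_{j-3}f$. For divergence-free $v$, put $V=S_{j-3}v$ and

$$
\mathcal C_j(v,f)=\Delta_j(v\cdot\nabla f)-V\cdot\nabla\Delta_jf
=\sum_{i=1}^2\Big([\Delta_j,V_i]\partial_iS_{j+2}f^h+\Delta_j(v_i^h\partial_if)\Big).
$$

The kernel formula for the commutator gives $\|[\Delta_j,V_i]g\|_{2,1}\le C2^{-j}\|\nabla V_i\|_{\infty,2}\|g\|_2$. By incompressibility and (2.1),

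$$
\|\nabla V_1\|_{\infty,2}\le C2^{j/2}\|\partial_2v\|_2,\quad
\|\nabla V_2\|_{\infty,2}\le C\|\partial_1v\|_{\infty,2},\quad
\|v_2^h\|_{\infty,2}\le C2^{-j/2}\|\partial_1v^h\|_2 .
$$

Put $a_j=\|z^h\|_2$, $c_j=\|\partial_1z^h\|_2$ and $\Theta=(d^2+Y)^{1/2}\ge\|\partial_1z\|_{\infty,2}$. Using (2.2), we obtain

$$
\|\mathcal C_j(z^\mp,z^\pm)\|_{2,1}\le C(\Theta a_j+2^{-j/2}\sqrt X\,c_j).\tag{2.9}
$$

Since $\|\Delta_jz\|_{2,\infty}\le a_j+c_j$, it follows that

$$
\tfrac12\tfrac d{dt}\|\Delta_jz\|_2^2+\mu\|\partial_1\Delta_jz\|_2^2\le C(\Theta a_j+2^{-j/2}\sqrt X\,c_j)(a_j+c_j).\tag{2.10}
$$

On the cylinder, pair $\mathcal C_j$ separately with $\Delta_j\tilde z$ and $\Delta_j\bar z$. In the first pairing use $\|\Delta_j\tilde z\|_{2,\infty}\le c_j$. In the second, only $\mathcal C_j(\tilde z^\mp,\tilde z^\pm)$ contributes. By (2.9) applied to $\tilde z$ and by (2.3), its $L^2_yL^1_x$ norm is at most $C\Theta c_j$. So the right side of (2.10) improves to $C\Theta a_jc_j+C2^{-j/2}\sqrt X\,c_j^2$.

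Let $\mathcal H=4^{j_0s}\|z\|_2^2+\sum_{j\ge j_0}4^{js}\|\Delta_jz\|_2^2$, and let $\mathcal D$ be the same expression for $\partial_1z$. Then

$$
\sum_{j\ge j_0}4^{js}a_j^2\le C_s\mathcal H,\qquad \sum_{j\ge j_0}4^{js}c_j^2\le C_s\mathcal D,
$$

with $C_s$ independent of $j_0\ge0$. Choose $j_0$ so that $2^{-j_0/2}\sqrt K$ is small in terms of $s$ and $\mu$. Summing over $j\ge j_0$ and using (2.5) gives

$$
\mathcal H'+\mu\mathcal D\le C(1+\Theta^2)\mathcal H,
$$

where the $1$ is absent on the cylinder. Gronwall's lemma concludes the proof. ∎

**Lemma 3.** *Data in $H^{0,1}$ generate a unique local solution, on a time interval depending only on a bound for their norm. It retains $H^s$ regularity, $s\ge1$, as long as it exists. The difference $\zeta$ between $z$ and any other solution satisfies*

$$
\tfrac d{dt}\|\zeta\|_2^2+\mu\|\partial_1\zeta\|_2^2\le C(1+X+d^2+Y)\|\zeta\|_2^2,\tag{2.11}
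$$

*where $X,d,Y$ refer to $z$ only.*

*Proof.* Functions in $\mathcal E_T$ lie in $L^2_t(L^\infty\cap H^1)$. So the nonlinear terms lie in $L^1_tL^2$, and the $L^2$ estimate for $\zeta$ is legitimate. Its nonlinear terms are bounded by

$$
C\big(\|\partial_1z\|_{\infty,2}\|\zeta\|_2+\sqrt X\,\|\zeta_2\|_{\infty,2}\big)\|\zeta\|_{2,\infty}.
$$

Now (2.11) follows from (2.1) and $\|\zeta_2\|_{\infty,2}^2\le2\|\zeta\|_2\|\partial_1\zeta\|_2$.

For existence, mollify the data. By (2.7) and Lemma 2, the smooth solutions exist on a common interval and are bounded in $\mathcal E_T$. They converge by (2.11), and the bounds of Lemma 2 pass to the limit. ∎

## 3. Proof of Theorem A

Replacing $z$ by $\nu^{-1}z(\cdot,t/\nu)$, we assume $\nu=\eta=1$. Solutions are smooth in §3.1 and §3.2.

### 3.1. The pressure and fixed Lebesgue norms

The operators $\mathcal R_{ij}=\partial_i\partial_j(-\Delta)^{-1}$ are bounded on $L^q(\Omega)$ for $1<q<\infty$, uniformly for $4/3\le q\le2$. On the plane this is the Calderón–Zygmund theorem, and on the cylinder it follows by transference. By incompressibility,

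$$
-\Delta p=\sum_{i,j}\partial_i\partial_j(z_i^-z_j^+)=\operatorname{div}(z_1^-\partial_1z^++z_1^+\partial_1z^-).
$$

Take $p=\sum\mathcal R_{ij}(z_i^-z_j^+)$. Then

$$
\|p\|_r\le C_r\|z\|_{2r}^2,\qquad
\|\nabla p\|_q\le C\|z_1\|_m\,d\quad\Big(\frac1q=\frac12+\frac1m,\ m\ge4\Big),\tag{3.1}
$$

for $1<r<\infty$, with $C$ independent of $m$.

**Lemma 4** (compare [2]). *For $4\le r<\infty$, uniformly in time,*

$$
\|z_1(t)\|_r\le2\|z_1(0)\|_r\,e^{C_r\|z_0\|_2^2},\qquad
\|z(t)\|_r\le C\big(r,\|z_0\|_2+\|z_0\|_{2r}\big).
$$

*Proof.* Suppose $\partial_tf+v\cdot\nabla f-\partial_1^2f=\partial_1G$ with $\operatorname{div}v=0$. Testing with $|f|^{r-2}f$ gives

$$
\tfrac d{dt}\|f\|_r^2\le r\|G\|_r^2 .\tag{3.2}
$$

For $f=z_1^\pm$, take $G=-p$ on the plane and $G=-\tilde p$ on the cylinder. Sobolev's inequality and (3.1) with $m=r$ give $\|G\|_r\le C_r\|z_1\|_rd$. The first claim follows from (2.5) and Gronwall's lemma.

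Since $\mathcal R_{11}+\mathcal R_{22}=-I$,

$$
\partial_2(p+z_2^-z_2^+)=\partial_1\big[\mathcal R_{12}(z_1^-z_1^+-z_2^-z_2^+)+\mathcal R_{22}(z_1^-z_2^++z_2^-z_1^+)\big].
$$

Hence $(\partial_t-\partial_1^2)z_2^\pm=\partial_1G^\pm$ with $\|G^\pm\|_r\le C_r\|z\|_{2r}^2$. We have the Gagliardo–Nirenberg inequality $\|z_2\|_{2r}^2\le C_r\|z_2\|_r\|z_2\|_{H^1}$, and $\|\nabla z_2\|_2=d$. By (3.2) and the first claim, $H=\sum_\pm\|z_2^\pm\|_r^2$ satisfies

$$
H'\le C+C(1+d^2)H .
$$

This bounds $H$ for $t\le1$. For $t\ge1$ we have $\int_{t-1}^tH\le C\int_{t-1}^t\|z_2\|_{H^1}^2\le C$. So $H\le C$ at some point of $[t-1,t]$, and we apply Gronwall's lemma from that point. ∎

### 3.2. The main estimate

**Proposition 5.** *For every $M\ge1$ there is $\delta\in(0,1]$ with the following property. Let $z$ be a smooth solution on $I=[t_0,t_1]$, $|I|\le1$, with*

$$
\sup_I(\|z\|_2+\|z\|_{12})\le M,\qquad\int_Id^2\le\delta,\qquad\|z(t_0)\|_\infty+X(t_0)\le K .
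$$

*Then $\sup_IX$ is bounded by a constant depending only on $M$ and $K$.*

*Proof.* Constants $C$ depend only on $M$. For $r\ge2$ define the increasing continuous function

$$
A(r)=r+\sup_{t\in I}\ \sup_{2\le a\le r}\|z_1(t)\|_a^2 .
$$

**Step 1: splitting the pressure.** Let $r\ge e^8$, and define $N(t)\ge\sqrt r$ by

$$
N^r=r^{r/2}+\|z_1^+\|_r^r+\|z_1^-\|_r^r .
$$

Fix a radial mollifier $\rho$ supported in the disc of radius $1/4$. For $R\ge1$ put $p^\flat=R^2\rho(R\,\cdot)*p$ and $p^\sharp=p-p^\flat$. Then

$$
p^\sharp=\Gamma_R*\nabla p,\qquad\Gamma_R=R\,\Gamma(R\,\cdot),\qquad
\Gamma(\xi)=\frac{\xi}{2\pi|\xi|^2}\int_{|\xi'|>|\xi|}\rho(\xi')\,d\xi' .
$$

The kernel $\Gamma$ is supported in the same disc, and

$$
\|\Gamma_R\|_a\le CR^{1-2/a}\qquad(1\le a\le4/3).\tag{3.3}
$$

Let $f=z_1^\pm$ and $g=|f|^{r/2}$. Test the equation of $f$ with $|f|^{r-2}f$. Integrate by parts in the $p^\sharp$ term, and absorb the resulting derivative in half of the dissipation:

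$$
\frac1r\frac d{dt}\|f\|_r^r+\frac1r\|\partial_1g\|_2^2\le N^{r-1}\|\nabla p^\flat\|_r+\frac r2\int|p^\sharp|^2|f|^{r-2}.
$$

Pointwise, $|f|^{r-2}\le4N^{-2}g^2+(N/2)^{r-2}$. Also $\|p^\sharp\|_2\le C$ by (3.1). By (2.1) and (2.2), the last term is therefore at most

$$
2rN^{-2}\|p^\sharp\|_{\infty,2}^2\big(N^r+2N^{r/2}\|\partial_1g\|_2\big)+CN^{r-2}.
$$

Absorb $\|\partial_1g\|_2$ and sum over both signs. Use $1\le N^2/r$ and $r\|p^\sharp\|_{\infty,2}^2\le N^2/r+r^3N^{-2}\|p^\sharp\|_{\infty,2}^4$. We obtain

$$
(N^2)'\le C\Big(N\|\nabla p^\flat\|_r+\frac{r^3}{N^2}\|p^\sharp\|_{\infty,2}^4+\frac{N^2}r\Big).\tag{3.4}
$$

This holds at each time for every $R\ge1$, so $R$ may be chosen to depend on time.

**Step 2: times at which $d\le r^{21}$.** Put

$$
m=\log r,\qquad\frac1q=\frac12+\frac1m,\qquad P=\|z_1\|_m\,d,\qquad R=1+\frac{rP}N .
$$

Interpolation between $L^2$ and $L^r$ gives $\|z_1\|_m\le CN$. Hence $R\le Cr^{22}$ and $R^{1/m}\le C$. By Young's convolution inequality, (3.1), and (3.3) with $1/a=1-2/m$,

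$$
\|\nabla p^\flat\|_r\le CR^{1+2/m}P\le CRP,\qquad
\|p^\sharp\|_{q'}\le CR^{-1+4/m}P\le CP/R .
$$

Then (2.1) gives $\|p^\sharp\|_{\infty,2}^2\le CP^2/R$. Our choice of $R$ gives

$$
NRP=NP+rP^2\le N^2/r+2rP^2,\qquad r^3P^4/(NR)^2\le rP^2 .
$$

So $(N^2)'\le C(rP^2+N^2/r)$.

**Step 3: times at which $d>r^{21}$.** Take $R=d^{3/2}$. By (3.1), $\|p\|_6\le C$ and $\|\nabla p\|_{4/3}\le Cd$. Hence

$$
\|\nabla p^\flat\|_r\le CR^{4/3}\|p\|_6\le Cd^2,\qquad
\|p^\sharp\|_{4/3}\le Cd/R=Cd^{-1/2}.
$$

It follows that $\|p^\sharp\|_4\le\|p^\sharp\|_{4/3}^{1/7}\|p^\sharp\|_6^{6/7}\le Cd^{-1/14}$. By (2.1) with $q=4/3$,

$$
\|p^\sharp\|_{\infty,2}^4\le Cd^{2-1/7}\le Cr^{-3}d^2 .
$$

So $(N^2)'\le C(Nd^2+N^2/r)$.

**Step 4: the recursion.** Let $S=\sup_IN\ge\sqrt r$. Integrating the bounds of Steps 2 and 3 gives

$$
S^2\le N(t_0)^2+C\delta\,rA(\log r)+CS+CS^2/r .
$$

For $r$ large in terms of $M$ and $K$, we have $N(t_0)\le2\sqrt r$, and the last two terms sum to at most $S^2/2$. Since $A(r)\le r+M^2+4S^2$,

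$$
A(r)\le C_1r+C_1\delta\,rA(\log r),\qquad C_1=C_1(M)\ge1 .
$$

Fix $\delta=1/(2C_1)$. Because $A(\log r)\ge\log r$, there is $r_0=r_0(M,K)\ge\log(e^2+K)$ such that

$$
A(r)\le r\,A(\log r)\qquad(r\ge r_0).\tag{3.5}
$$

Put $r_{-1}=\log r_0$ and $r_{n+1}=e^{r_n}$. For $n\ge0$,

$$
\int_{r_n}^{r_{n+1}}\frac{dr}{A(r)}\ge\int_{r_n}^{r_{n+1}}\frac{dr}{rA(\log r)}=\int_{r_{n-1}}^{r_n}\frac{dr}{A(r)} .
$$

Lemma 4 gives $A(r_0)\le A_*(M,K)$, and $r_0-r_{-1}\ge1$. Therefore

$$
\int_{r_0}^{r_n}\frac{dr}{A(r)}\ge\frac n{A_*}.\tag{3.6}
$$

**Step 5: the Osgood argument.** At each time put

$$
\Lambda=\log(e^2+X),\qquad\lambda=e^2A(\Lambda)^{1/2},\qquad h=(|z_1|-\lambda)_+ .
$$

Then $\|h\|_2^2\le\lambda^{2-\Lambda}\|z_1\|_\Lambda^\Lambda\le\lambda^2e^{-2\Lambda}$. By (2.1),

$$
\|h\|_{\infty,2}^2\le2\lambda e^{-\Lambda}\sqrt X\le2\lambda,\qquad\|z_2\|_{\infty,2}^2\le2Md .
$$

Insert $|z|^2\le2\lambda^2+2h^2+|z_2|^2$ in (2.6):

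$$
X'+Y\le C\lambda^2X+C(\lambda+d)(X+2\sqrt{XY})\le Y+C(\lambda^2+d^2)X .
$$

Thus $\Lambda'\le CA(\Lambda)(1+d^2)$, and so $\int_{\Lambda(t_0)}^{\Lambda(t)}dr/A(r)\le2C$ for $t\in I$. Since $\Lambda(t_0)\le r_0$, (3.6) gives $\Lambda(t)\le r_n$ for any $n>2CA_*$. ∎

### 3.3. Conclusion

**Smooth data.** Suppose the maximal time $T^*$ is finite. Lemma 4 provides one $M$ valid on $[0,T^*)$. By (2.5), we can choose $t_0>T^*-1$ with $\int_{t_0}^{T^*}d^2\le\delta(M)$. Proposition 5 bounds $X$ up to $T^*$. Then (2.7) bounds $\int Y$, and Lemma 2 bounds the $H^3$ norm. This is a contradiction.

**Data in $H^{0,1}$.** Let $z$ be the maximal solution, defined on $[0,T^*)$. For almost every $\tau$ we have $z(\tau)\in L^\infty$. Mollifying $z(\tau)$ gives global smooth solutions $z^n$. By (2.11), for every $T<T^*$,

$$
z^n\to z\ \text{ in }C([\tau,T];L^2),\qquad\partial_1z^n\to\partial_1z\ \text{ in }L^2(\tau,T;L^2).\tag{3.7}
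$$

So Lemma 4 bounds $\|z(t)\|_r$ on $[\tau,T^*)$ for each $2\le r<\infty$.

Suppose $T^*<\infty$, and restart the approximation at a time $t_0\in(\tau,T^*)$. By the $L^{24}$ bound just proved and Lemma 4, the new approximations satisfy the first hypothesis of Proposition 5 with $M$ independent of $t_0$. Choose $t_0>T^*-1$ such that $z(t_0)\in L^\infty$ and $\int_{t_0}^{T^*}d^2<\delta(M)$. For each $t_1<T^*$, Proposition 5 applies to $z^n$ on $[t_0,t_1]$ for large $n$, with a bound independent of $n$ and $t_1$. Hence $X$ is bounded up to $T^*$, contradicting Lemma 3.

This proves global existence and (2). Uniqueness and (1) are contained in Lemma 3.

For (3), suppose $\liminf_{t\to\infty}X(t)<K<\infty$. Choose $\tau$ with $X(\tau)\le K$ and $CK\int_\tau^\infty d^2<1/2$, where $C$ is the constant in (2.8). By (2.8) and (3.7), on any $[\tau,T]$ the approximations satisfy $X\le2K$ and $\int Y\le C(K)$ for large $n$. Lemma 2 then gives (1.2). ∎

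## 4. Proof of Theorem B

In this section $\Omega=\mathbb T\times\mathbb R$, and constants depend only on $\nu,\eta,M,\theta$. Call a vector field *admissible* if it is divergence free and has zero mean in $x$. For a profile $W=W(y)$ put

$$
\mathcal L_Wf=W\partial_1f-f_2W'e_1,\qquad\mathcal K_Wf=W\partial_1f+f_2W'e_1 .
$$

Direct computation shows that $\mathcal L_W$ preserves admissibility and that

$$
\mathcal L_U\mathcal L_B=\mathcal L_B\mathcal L_U,\qquad\mathcal K_W\mathcal L_W=W^2\partial_1^2,\qquad\mathcal K_W+\mathcal L_W=2W\partial_1 .\tag{4.1}
$$

For admissible $f$, (2.3) gives

$$
\|\mathcal L_Wf\|_2,\ \|\mathcal K_Wf\|_2\le2\|W\|_{H^1}\|\partial_1f\|_2 .\tag{4.2}
$$

**Lemma 6.** *Let $U,B$ be smooth profiles with $H^1$ norms at most $M$, and let $U$ satisfy (1.3) in place of $\bar u_0$. Let smooth admissible fields $v,h$ solve, on $[t_0,t_1]$,*

$$
\begin{aligned}
(\partial_t-\nu\partial_1^2+\mathcal K_U)v+\nabla P&=\mathcal K_Bh+F,\\
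(\partial_t-\eta\partial_1^2+\mathcal L_U)h&=\mathcal L_Bv+G .
\end{aligned}
$$

*Then $\int_{t_0}^{t_1}\|\partial_1(v,h)\|_2^2\le C\mathcal I$, where $\mathcal I=\|(v,h)(t_0)\|_2^2+\int_{t_0}^{t_1}\|(F,G)\|_{2,1}^2$.*

*Proof.* Write $[\![f]\!]$ for the norm in $L^2((t_0,t_1)\times\Omega)$. Let $\xi$ solve

$$
(\partial_t-\eta\partial_1^2+\mathcal L_U)\xi=v,\qquad \xi(t_0)=0,
$$

and put $\beta=h-\mathcal L_B\xi$ and $n=(\partial_t-\eta\partial_1^2)\xi$. All three fields are admissible.

By (4.1), $(\partial_t-\eta\partial_1^2+\mathcal L_U)\beta=G$, and $\beta(t_0)=h(t_0)$. The energy estimate for the second component gives $[\![\partial_1\beta_2]\!]^2\le C\mathcal I$. For the first component, use $\|\beta_2U'\|_2^2\le C\|\beta_2\|_2\|\partial_1\beta_1\|_2$ and Young's inequality. Altogether $[\![\partial_1\beta]\!]^2\le C\mathcal I$.

Substitute $v=n+\mathcal L_U\xi$ and $h=\beta+\mathcal L_B\xi$ in the first equation. By (4.1),

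$$
(\partial_t-\nu\partial_1^2+2U\partial_1)n+\nabla P=(B^2-U^2)\partial_1^2\xi+(\nu-\eta)\mathcal L_U\partial_1^2\xi+\mathcal K_B\beta+F .
$$

Test with $n$. The magnetic term has a good sign after integration in time, because $\xi(t_0)=0$ and

$$
\int B^2\partial_1^2\xi\cdot n=-\tfrac12\tfrac d{dt}\|B\partial_1\xi\|_2^2-\eta\|B\partial_1^2\xi\|_2^2 .
$$

The energy estimate for the heat equation gives $\eta[\![\partial_1^{j+2}\xi]\!]\le[\![\partial_1^jn]\!]$ for $j=0,1$. By (2.3), (4.2) and (1.3), the two terms on the right that contain $U$ contribute at most

$$
\frac1\eta\Big(\frac{\|U\|_\infty^2}{4\pi^2}+|\nu-\eta|\,\|U\|_{H^1}\Big)[\![\partial_1n]\!]^2\le\theta\nu[\![\partial_1n]\!]^2 .
$$

The last two terms contribute at most $C\mathcal I^{1/2}[\![\partial_1n]\!]$. Since $n(t_0)=v(t_0)$ and $\theta<1$, we get $[\![\partial_1n]\!]^2+[\![\partial_1^2\xi]\!]^2\le C\mathcal I$. The formulas for $v$ and $h$, together with (4.2), finish the proof. ∎

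*Proof of Theorem B.* Mollification preserves the hypotheses, so we may assume the data are smooth. Let $\ell\in(0,1)$ be chosen below, and suppose that on $[0,T]$

$$
X\le4M^2,\qquad\|z-\bar z_0\|_2\le\ell^2 .\tag{4.3}
$$

Let $J$ be convolution in $y$ with a mollifier of width $\ell$. Define $U,B$ by $J\bar u_0=Ue_1$ and $J\bar b_0=Be_1$. These profiles satisfy the hypotheses of Lemma 6.

We have $\|f(\cdot,\cdot+a)-f\|_{\infty,2}\le|a|^{1/2}\|\partial_2f\|_2$. Hence, for $f,g\in\{u,b\}$,

$$
\|J(f\cdot\nabla g)-Jf\cdot\nabla Jg\|_{2,1}\le C\ell^{1/2}\sum_i\|\partial_2f_i\|_2\|\partial_ig\|_2\le C\ell^{1/2}d .
$$

By (4.3), the fields $Ju-Ue_1$ and $Jb-Be_1$ have $H^{0,1}$ norm at most $C\ell$. If $f,g$ are among these two fields, then

$$
\|f\cdot\nabla g\|_{2,1}\le\|f_1\|_{\infty,2}\|\partial_1g\|_2+\|f_2\|_{\infty,2}\|\partial_2g\|_2\le C\ell d .
$$

So $(v,h)=(J\tilde u,J\tilde b)$ solves the system of Lemma 6 with $\|(F,G)\|_{2,1}\le C\ell^{1/2}d$. Also $\|z_2\|_{\infty,2}\le\|\partial_1Jz\|_2+C\ell^{1/2}d$. Therefore, for $0\le t_0\le t_1\le T$,

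$$
\int_{t_0}^{t_1}\|z_2\|_{\infty,2}^2\le C\|\tilde z(t_0)\|_2^2+C\ell\int_{t_0}^{t_1}d^2 .
$$

Testing (2.4) with $\tilde z^\pm$ gives

$$
\tfrac12\tfrac d{dt}\|\tilde z\|_2^2+\mu d^2\le-\sum_\pm\int z_2^\mp\,\partial_2\bar z^\pm\cdot\tilde z^\pm\le C\|z_2\|_{\infty,2}\,d .
$$

Fix $\ell$ small. The last two inequalities give

$$
\|\tilde z(t_1)\|_2^2+\int_{t_0}^{t_1}d^2\le C\|\tilde z(t_0)\|_2^2 .\tag{4.4}
$$

In particular $\int_0^Td^2\le C\varepsilon^2$, so (2.8) yields $X\le2M^2+C\varepsilon^2$. From (2.5) and $\partial_t\bar z_1^\pm=-\partial_2\overline{z_2^\mp\tilde z_1^\pm}$ we get $\frac d{dt}\|z-\bar z_0\|_2^2\le Cd^2$. Hence $\|z-\bar z_0\|_2\le C\varepsilon$.

For small $\varepsilon$, both inequalities in (4.3) are strictly improved, so they persist. By (2.8) and Lemma 2, the solution is global and satisfies (1.2).

Finally, applying (4.4) twice gives

$$
(t_1-t_0)\|\tilde z(t_1)\|_2^2\le C\int_{t_0}^{t_1}\|\tilde z\|_2^2\le C'\|\tilde z(t_0)\|_2^2 .
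$$

Thus $\|\tilde z\|_2$ at least halves over every time interval of length $4C'$. With (4.4), this gives exponential decay. ∎

## 5. Proof of Theorem C

Here $\Omega=\mathbb R^2$, and it suffices to treat $3/2<s\le2$. For $b=0$, (1.1) reduces to

$$
\partial_tu+u\cdot\nabla u+\nabla p=\nu\partial_1^2u,\qquad\operatorname{div}u=0,\tag{5.1}
$$

and Section 3 applies with $z^\pm=u$.

**Proposition 7.** *For every $L>0$ there are a smooth solution $w$ of (5.1) and a time $T>0$ such that*

$$
0<\|w(0)\|_{H^k}\le1/L,\qquad\|w(T)\|_{H^s}\ge L\|w(0)\|_{H^k}.
$$

*Proof.* Fix $\sigma\in(0,1)$.

**Step 1: the data.** Consider the entropy solution of Burgers' equation with datum $\operatorname{sgn}(x)\mathbf 1_{|x|<2}$. At time $1$ it equals $x$ on $[0,1]$. We use convergence of vanishing viscosity, $L^1$ contraction and the maximum principle [12]. They provide $\kappa>0$ and an odd $f\in C_c^\infty(-3,3)$ with $|f|\le1$ such that the solution of

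$$
v_t+vv_x=\kappa v_{xx},\qquad v(0)=f,
$$

satisfies $\|v(1)-x\|_{L^2(0,1)}\le\sigma/100$.

Fix an odd $\chi\in C_c^\infty(-1,1)$, independent of $\sigma$, with $\chi'(0)=1$ and $|\chi'|\le1$. For small $\delta>0$, let $u$ solve (5.1) with viscosity $\kappa$ and datum

$$
u_0=\big(f(x)\chi'(y/\delta),\,-\delta f'(x)\chi(y/\delta)\big).
$$

By uniqueness, $u_1$ is odd in $x$ and even in $y$, and $u_2$ is odd in $y$.

Constants $C_\sigma$ may depend on $\sigma,f,\kappa$, but not on $\delta$. By (2.5) and Lemma 4,

$$
\int_0^1d^2\le C_\sigma\delta,\qquad\|u_1\|_4\le C_\sigma\delta^{1/4},\qquad\|u\|_8\le C_\sigma .
$$

Hence (3.1), Sobolev's inequality and (2.1) give

$$
\|p\|_4\le C_\sigma,\qquad\|p\|_4\le C\|\nabla p\|_{4/3}\le C_\sigma\delta^{1/4}d,\qquad\|p\|_{\infty,2}^2\le C_\sigma d .\tag{5.2}
$$

**Step 2: the solution on the axis.** Since $u_2=0$ on $y=0$, the trace $a(x,t)=u_1(x,0,t)$ solves

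$$
a_t+aa_x-\kappa a_{xx}=-\partial_1p(x,0,t),\qquad a(0)=f .
$$

The energy estimate gives

$$
\tfrac d{dt}\|a-v\|_{L^2}^2\le\|v_x\|_{L^\infty}\|a-v\|_{L^2}^2+\kappa^{-1}\|p\|_{\infty,2}^2 .
$$

By (5.2), $a(1)\to v(1)$ in $L^2$ as $\delta\to0$. So for small $\delta$,

$$
\|a(1)-x\|_{L^2(0,1)}\le\sigma/50 .\tag{5.3}
$$

**Step 3: the rarefaction wave is thin.** The function $G=(t+\sigma)u_1-x$ vanishes on $x=0$ and satisfies

$$
\partial_tG+u\cdot\nabla G-\kappa\partial_1^2G=-(t+\sigma)\partial_1p .
$$

Let $E_t=\{x>0,\ G>0\}$. For $t\le1$ we have $u_1>x/2$ on $E_t$. Hardy's inequality then gives $|E_t|\le4\int u_1^2/x^2\le16d^2$. Test the equation with $G_+$ on $\{x>0\}$, and use both bounds for $\|p\|_4$ in (5.2):

$$
\frac d{dt}\int_{x>0}G_+^2\le\frac2\kappa\int_{E_t}p^2\le C_\sigma\|p\|_4^2\,d\le C_\sigma\delta^{1/4}d^2 .
$$

At $t=0$ we have $G_+\le(\sigma-x)_+\mathbf 1_{|y|<\delta}$ on $\{x>0\}$. Therefore, for small $\delta$,

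$$
\int_{x>0}G_+(1)^2\le\tfrac23\sigma^3\delta+C_\sigma\delta^{5/4}\le\sigma^3\delta .\tag{5.4}
$$

**Step 4: the lower bound.** Put $U(x,y)=u_1(x,\delta y,1)$ and

$$
g(y)=\big\|\big((1+\sigma)U(\cdot,y)-x\big)_+\big\|_{L^2(0,1)} .
$$

By (5.3), $g(0)\ge\sigma/\sqrt3-\sigma/25\ge\sigma/2$. By (5.4), $\int g^2\,dy\le\sigma^3$. So $g(y_*)\le\sigma/4$ for some $0<y_*\le16\sigma$, and

$$
\|U(\cdot,y_*)-U(\cdot,0)\|_{L^2_x}\ge\sigma/8 .
$$

Let $Q=\||\partial_2|^sU\|_2$. Since $U$ is even in $y$, Fourier inversion in $y$ and the Cauchy–Schwarz inequality bound the left side by

$$
CQ\Big(\int_{\mathbb R}\frac{(1-\cos y_*\xi)^2}{|\xi|^{2s}}\,d\xi\Big)^{1/2}=C_sQ\,y_*^{\,s-1/2}.
$$

Hence $Q\ge c_s\sigma^{3/2-s}$.

**Step 5: rescaling.** Put $\alpha=\nu\delta/\kappa$ and $w(x,y,t)=\alpha u(\delta x,\delta y,\alpha\delta t)$. Then $w$ solves (5.1) with viscosity $\nu$, and

$$
w(0)=\alpha\big(f(\delta x)\chi'(y),\,-\delta f'(\delta x)\chi(y)\big).
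$$

Every derivative of $f$ carries a factor $\delta$, and $\|f\|_{L^2}\le\sqrt6$. So for small $\delta$,

$$
\|w(0)\|_{H^k}\le C_k\,\alpha\delta^{-1/2},
$$

with $C_k$ independent of $\sigma$. At $T=1/(\alpha\delta)$ we have $w_1(x,y,T)=\alpha U(\delta x,y)$, so

$$
\|w(T)\|_{H^s}\ge c_s\,\sigma^{3/2-s}\alpha\delta^{-1/2}.
$$

Note that $\alpha\delta^{-1/2}=\nu\delta^{1/2}/\kappa$. Choosing first $\sigma$ and then $\delta$ small proves the proposition. ∎

*Proof of Theorem C.* Let $\mathcal B$ be the Banach space of divergence-free data in $H^k$, either with $b_0=0$ or, if $\nu=\eta$, with arbitrary $b_0$. For $m\in\mathbb N$ put

$$
O_m=\{(u_0,b_0)\in\mathcal B:\ \sup_{t\ge0}\|u(t)\|_{H^s}>m\}.
$$

By (2.11), the solution at time $t$ depends continuously on the data in $L^2$. The $H^s$ norm is lower semicontinuous on $L^2$. Hence $O_m$ is open.

To prove density, take smooth $(u_0,b_0)\in\mathcal B$ with solution $(u,b)$, and let $\varepsilon>0$. Apply Proposition 7 with $L>8m/\varepsilon$. Choose $n\in\mathbb N$ with

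$$
\varepsilon/4\le\sqrt n\,\|w(0)\|_{H^k}\le\varepsilon/2 .
$$

For $\lambda>0$ put

$$
u^{\rm app}=u+\sum_{i=1}^nw(\cdot-i\lambda e_1),
$$

and let $(u^\lambda,b^\lambda)$ be the solution with data $(u^{\rm app}(0),b_0)$. As $\lambda\to\infty$, the summands become orthogonal in every Sobolev space. So for large $\lambda$ these data lie within $\varepsilon$ of $(u_0,b_0)$ in $H^k$.

The pair $(u^{\rm app},b)$ is Lipschitz on $[0,T]$, uniformly in $\lambda$. It solves (1.1) up to products of functions translated far apart, and these products tend to zero in $L^1(0,T;L^2)$. The $L^2$ energy estimate therefore gives $\|u^\lambda(T)-u^{\rm app}(T)\|_2\to0$.

Let $\Pi$ be the Fourier projection onto a ball so large that $\|\Pi w(T)\|_{H^s}\ge\frac12\|w(T)\|_{H^s}$. Since $\Pi:L^2\to H^s$ is bounded,

$$
\liminf_{\lambda\to\infty}\|u^\lambda(T)\|_{H^s}\ge\liminf_{\lambda\to\infty}\|\Pi u^{\rm app}(T)\|_{H^s}\ge\sqrt n\,\|\Pi w(T)\|_{H^s}\ge\frac{L\varepsilon}8>m .
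$$

So $O_m$ is dense. By Baire's theorem, $\bigcap_mO_m$ is a dense $G_\delta$. By Theorem A(1), $\|u(t)\|_{H^s}$ is bounded on bounded time intervals. Hence on this set its upper limit as $t\to\infty$ is infinite. ∎
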